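\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}

\newcommand{\Exp}{{\sf E}}
\newcommand{\Pro}{{\sf P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Stein's Lemma for Composite Hypotheses: Termination and Exponential Boundedness of Sequential Likelihood Ratio Tests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By Stein's lemma, the sample size of Wald's sequential probability ratio test (SPRT) has an exponential tail under every data distribution for which the two hypothesized densities are not almost surely equal. We extend this result to mixture, generalized and invariant tests of composite hypotheses. For compact hypotheses, we show that exponential boundedness holds for all weight functions if and only if Stein's condition holds for every pair of densities. No moments, differentiability or sufficient statistics are required. For non-compact hypotheses in an exponential family, only the best-fitting pairs matter, and a finite $r$-th moment of the sufficient statistic gives a finite $r$-th moment of the sample size. In particular, every invariant SPRT for a multivariate normal model, with any closed affine group, has an exponentially bounded sample size under every sub-Gaussian distribution that is not concentrated on a quadric. Finally, we show that the moment conditions are sharp: for each $\alpha<2$, there is an invariant SPRT that fails to terminate under an absolutely continuous distribution with a finite moment of order $\alpha$. The main tool is an anti-concentration inequality for log Bayes factors that is uniform in the priors.
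\end{abstract}

\section{Introduction}\label{sec:intro}

\IEEEPARstart{M}{ost} sequential tests in use compare composite hypotheses. In clinical trials and acceptance sampling, an unknown variance is removed by invariance, which leads to the sequential $t$-, $F$- and $T^2$-tests. In signal detection, the likelihood is maximized over an unknown signal. In sequential Bayes factor designs, it is averaged over a prior, as in Wald's method of weight functions \cite{Wald47}. In each case, sampling continues while a log-likelihood ratio $L_n$ stays in a bounded interval. The data need not follow either hypothesis, so one has to know under which distributions the test stops, and how quickly.

For two simple hypotheses with densities $f_0$ and $f_1$, Stein \cite{Stein46} gave a complete answer. If the observations are i.i.d.\ and $\Pro(f_0(X)=f_1(X))<1$, then the sample size $N$ is \emph{exponentially bounded}, i.e., $\Pro(N>n)\le Ke^{-n/K}$ for some $K$. Otherwise the test never stops. His proof uses the fact that $L_n$ is a random walk, which is no longer true for composite hypotheses.

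The search for a composite analogue goes back at least to David and Kruskal \cite{DK56} and is surveyed in \cite{W79}. For invariant tests in the multivariate normal model, Wijsman proved termination for a large family of distributions \cite{W67}. He obtained an exponential bound when $L_n/n$ has a nonzero limit, and a weaker bound otherwise \cite{W68}. Berk \cite{Berk70} gave sufficient conditions for tests based on weight functions, and Rootz\'en and Simons \cite{RS77} settled the case in which one of the hypotheses is true. The difficult case is that of a \emph{tie}, when the two hypotheses fit equally well and $L_n$ has no drift. The strongest results here are due to Wijsman \cite{W71,W75,W77} and Lai \cite{Lai75}. They approximate $L_n$ by $n$ times a sufficiently regular function of a finite-dimensional sample mean, and the approximation has to be verified test by test. This gives precise answers for several tests, including the $F$-test. To our knowledge, the problem has remained open for general models and weight functions, and even for the normal model with a general invariance group.

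We show that Stein's condition, imposed pair by pair, is all that is needed. For compact hypotheses it is necessary and sufficient for exponential boundedness under all weights (Theorem~\ref{th:compact}). For exponential families we allow non-compact hypotheses and improper weights (Theorem~\ref{th:exp}). This covers all invariant tests in the normal model at once (Corollary~\ref{cor:inv}), and gives the right dependence on the threshold. The moment conditions in these results cannot be lowered, and without them termination itself can fail (Theorem~\ref{th:sharp}).

Instead of approximating $L_n$, we bound the probability that it falls in an interval, uniformly over all weights. Since the weights updated by the data are again weights, this bound can be iterated as in Stein's proof. The bound is of Kolmogorov--Rogozin type \cite{Rog61}. Its closest relative is the inequality of Belloni, Fang and Shen \cite{BFS24} for the difference of two Gaussian maxima, and a related asymptotic result for Donsker classes is due to Caponnetto and Rakhlin \cite{CR06}. Our proof uses no Gaussian approximation. It compares maximizers before and after one observation is removed, an idea familiar from the isolation lemma \cite{MVV87} and from algorithmic stability \cite{BE02}.

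Section~\ref{sec:form} defines the tests, and Section~\ref{sec:anti} proves the anti-concentration inequality. Section~\ref{sec:stein} contains the general extension of Stein's lemma. Section~\ref{sec:exp} treats exponential families and invariant tests. Examples are given in Section~\ref{sec:ex}, concluding remarks in Section~\ref{sec:concl}, and two technical arguments in the Appendix.

\section{Problem Formulation}\label{sec:form}

Let $X,X_1,X_2,\dots$ be i.i.d.\ with an arbitrary distribution on a measurable space, and let $\cF_n=\sigma(X_1,\dots,X_n)$. The hypotheses are indexed by separable metric spaces $\Theta_0$ and $\Theta_1$, whose disjoint union is denoted by $\Theta$. The densities $f_\theta(x)$ are positive, finite, measurable in $x$ and continuous in $\theta$. The likelihood is
\[
F_n(\theta)=\prod_{i=1}^n f_\theta(X_i),\qquad F_0=1 .
\]
A \emph{weight} on $\Theta_l$, $l=0,1$, is a functional of one of the two forms
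\[
W_l[F]=\int_{\Theta_l}F\,d\pi_l\qquad\text{or}\qquad W_l[F]=\sup_{\theta\in\Theta_l}w_l(\theta)F(\theta),
\]
where $\pi_l$ is a nonzero $\sigma$-finite Borel measure and $w_l:\Theta_l\to[0,\infty)$ is not identically zero. The two weights may be of different forms. By separability and continuity, all suprema below can be taken over countable sets and are measurable. For $C\subset\Theta$ we write $W_l[F;C]=W_l[F\mathbf 1_{C}]$, and we set $W=W_0+W_1$. The weights are \emph{proper} if $W[1]<\infty$. They have \emph{full support} if $W[1;V]>0$ for every nonempty open set $V\subset\Theta$.

The test statistic and the sample size are
\begin{equation}\label{test}
L_n=\log\frac{W_1[F_n]}{W_0[F_n]},\qquad N_b=\inf\{n\ge1:|L_n|\ge b\}.
\end{equation}
The statistic is defined when $W[F_n]<\infty$, and every event involving $L_n$ is understood to include this requirement. In particular, sampling continues while $L_n$ is undefined. Every bounded continuation interval lies in some $(-b,b)$, so upper bounds for $N_b$ also cover asymmetric thresholds.

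\begin{definition}
\emph{Stein's condition} holds on a set $C\subset\Theta$ if
\begin{equation}\label{stein}
\Pro\big(f_{\theta_0}(X)=f_{\theta_1}(X)\big)<1\quad\text{for all }\theta_0\in C\cap\Theta_0,\ \theta_1\in C\cap\Theta_1 .
\end{equation}
\end{definition}

By continuity, the pairs $(\theta_0,\theta_1)$ that violate \eqref{stein} form a closed set.

\section{An Anti-Concentration Inequality}\label{sec:anti}

Throughout this section, $\eps=(\eps_1,\dots,\eps_m)$ is uniformly distributed on $\{0,1\}^m$ and independent of the data, and $\sigma_i=2\eps_i-1$. We use the logistic function $\varphi(x)=1/(1+e^{-x})$, which is increasing and $\frac14$-Lipschitz.

\subsection{Random Subsets of a Fixed Sample}

In the following lemma, $a_i(\theta)$ plays the role of the log-likelihood of the $i$-th observation, and $\eps_i$ indicates whether this observation is used.

\begin{lemma}\label{lem:LO}
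Let $a=(a_1,\dots,a_m):\Theta\to\bR^m$ be continuous, let $g_i=\varphi(a_i)$, and set
\[
D=\inf_{\theta_0\in\Theta_0,\,\theta_1\in\Theta_1}\sum_{i=1}^m\big(g_i(\theta_1)-g_i(\theta_0)\big)^2,\qquad
R=\Exp\sup_{\theta\in\Theta}\sum_{i=1}^m\sigma_ig_i(\theta).
\]
For any weights and any $b>0$, the statistic $L(\eps)=\log\big(W_1[e^{\eps\cdot a}]/W_0[e^{\eps\cdot a}]\big)$ satisfies
\[
D\;\Pro(|L(\eps)|\le b)\le4(b+6)R .
\]
\end{lemma}

\begin{IEEEproof}
Suppose first that $\Theta$ is finite and that, for some function $u:\Theta\to\bR$,
\[
L(\eps)=\max_{\Theta_1}(u+\eps\cdot a)-\max_{\Theta_0}(u+\eps\cdot a).
\]
We show that in this case
\begin{equation}\label{finite}
D\;\Pro(|L(\eps)|\le b)\le(2b+8)R .
\end{equation}
Let $\theta_l(\eps)$ be a maximizer over $\Theta_l$. For $c\in\bR$, consider the penalized criterion
\[
H_\eps^c(\theta)=u(\theta)+\eps\cdot a(\theta)-c\,\mathbf 1_{\Theta_1}(\theta).
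\]
It is maximized over $\Theta$ by the point $\theta(\eps,c)$ that equals $\theta_1(\eps)$ for $c<L(\eps)$ and $\theta_0(\eps)$ otherwise. Let $\eps^i$ be $\eps$ with its $i$-th coordinate flipped, and define
\[
V_i(\eps,c)=\sigma_i\big[g_i(\theta(\eps,c))-g_i(\theta(\eps^i,c))\big].
\]
The flip preserves the distribution of $\eps$ and reverses the sign of $\sigma_i$. Hence, for every $c$,
\begin{equation}\label{upperV}
\Exp\sum_{i=1}^mV_i(\eps,c)=2\,\Exp\sum_{i=1}^m\sigma_ig_i(\theta(\eps,c))\le2R .
\end{equation}

Next, we bound $V_i$ from below. Let $\theta$ be any point with $H^c_\eps(\theta)=\max H_\eps^c-t$, and let $\theta'=\theta(\eps^i,c)$. Since $\theta'$ maximizes $H^c_{\eps^i}=H^c_\eps-\sigma_ia_i$, we have
\[
\sigma_ia_i(\theta')-\sigma_ia_i(\theta)\le H_\eps^c(\theta')-H_\eps^c(\theta)\le t .
\]
The function $x\mapsto\sigma_i\varphi(\sigma_ix)$ is increasing and $\frac14$-Lipschitz, so $\sigma_ig_i(\theta')\le\sigma_ig_i(\theta)+t/4$. Therefore,
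\begin{equation}\label{lowerV}
V_i(\eps,c)\ge\sigma_i\big[g_i(\theta(\eps,c))-g_i(\theta)\big]-t/4 .
\end{equation}
Taking $\theta=\theta(\eps,c)$ shows that $V_i\ge0$. Now put $\Delta_i=\sigma_i[g_i(\theta_1(\eps))-g_i(\theta_0(\eps))]$ and let $t>0$. We apply \eqref{lowerV} with $c=L(\eps)-t$ and $\theta=\theta_0(\eps)$, and then with $c=L(\eps)+t$ and $\theta=\theta_1(\eps)$. This gives
\[
V_i(\eps,L(\eps)-t)\ge\Delta_i-t/4,\qquad V_i(\eps,L(\eps)+t)\ge-\Delta_i-t/4 .
\]
Since $|\Delta_i|<1$, on the event $\{|L(\eps)|\le b\}$ we obtain
\[
\int_{-b-4}^{b+4}\sum_{i=1}^mV_i(\eps,c)\,dc\ \ge\ \sum_{i=1}^m\int_0^4\big(|\Delta_i|-t/4\big)^+dt=2\sum_{i=1}^m\Delta_i^2\ \ge\ 2D .
\]
The left-hand side is always nonnegative, and by \eqref{upperV} its expectation is at most $2R(2b+8)$. This proves \eqref{finite}. The reduction of general weights to this case is given in the Appendix.
\end{IEEEproof}

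\subsection{I.i.d.\ Samples}

Let $g_\theta=f_\theta/(1+f_\theta)$. We measure the separation of the hypotheses and the complexity of the model by
\begin{equation}\label{deltarho}
\delta^2=\inf_{\theta_0\in\Theta_0,\,\theta_1\in\Theta_1}\Exp\big(g_{\theta_1}(X)-g_{\theta_0}(X)\big)^2,\qquad
\rho_m=\Exp\sup_{\theta\in\Theta}\frac1m\sum_{i=1}^m\sigma_ig_\theta(X_i).
\end{equation}
We define $\tilde\delta$ and $\tilde\rho_m$ in the same way, with $X$ replaced by a pair $(X,X')$ of independent observations and $g_\theta$ replaced by $f_\theta(X)/(f_\theta(X)+f_\theta(X'))$. All these functions are bounded, which is why no moment conditions arise.

\begin{theorem}\label{th:anti}
Let $B$ be a Binomial$(m,1/2)$ variable independent of the data. For any weights and any $b>0$,
\begin{align}
\delta^2\,\Pro(|L_B|\le b)&\le4(b+8)\rho_m,\label{antiB}\\
\tilde\delta^2\,\Pro(|L_m|\le b)&\le4(b+8)\tilde\rho_m .\label{antim}
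\end{align}
\end{theorem}

\begin{IEEEproof}
Apply Lemma~\ref{lem:LO} conditionally on $\cF_m$ with $a_i(\theta)=\log f_\theta(X_i)$. Then $L(\eps)$ has the same unconditional distribution as $L_B$, and $\Exp R=m\rho_m$. Moreover, $\delta^2\le D/m+Z$, where
\[
Z=\sup_{\theta,\theta'\in\Theta}\Big\{\Exp\big(g_\theta(X)-g_{\theta'}(X)\big)^2-\frac1m\sum_{i=1}^m\big(g_\theta(X_i)-g_{\theta'}(X_i)\big)^2\Big\}\ge0 .
\]
Consequently,
\[
\delta^2\,\Pro(|L(\eps)|\le b\mid\cF_m)\le4(b+6)R/m+Z .
\]
We bound $\Exp Z$ by the symmetrization and contraction inequalities \cite[Ch.~11]{BLM13}. Each contributes a factor 2, the latter because $x^2$ is 2-Lipschitz on $[-1,1]$. Thus,
\[
\Exp Z\le4\,\Exp\sup_{\theta,\theta'}\frac1m\sum_{i=1}^m\sigma_i\big(g_\theta(X_i)-g_{\theta'}(X_i)\big)=8\rho_m,
\]
and \eqref{antiB} follows.

For \eqref{antim}, take an independent sample $X_1',\dots,X_m'$. Repeat the argument with $a_i=\log[f_\theta(X_i)/f_\theta(X_i')]$ and the weights $F\mapsto W_l[F\prod_if_\theta(X_i')]$. Now $\eps_i$ chooses between $X_i$ and $X_i'$, so $L(\eps)$ has the distribution of $L_m$.
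\end{IEEEproof}

\begin{remark}
The random sample size in \eqref{antiB} takes care of pairs for which $f_{\theta_1}(X)/f_{\theta_0}(X)$ is almost surely a constant other than 1. Such pairs satisfy \eqref{stein}, although their likelihood ratio at a fixed time is not random.
\end{remark}

\section{Stein's Lemma for Composite Hypotheses}\label{sec:stein}

\subsection{Compact Hypotheses}

When each $\Theta_l$ is a single point, the next theorem is Stein's lemma.

\begin{theorem}\label{th:compact}
If $\Theta$ is compact, then the following statements are equivalent.
\begin{enumerate}
\item[(i)] Stein's condition holds on $\Theta$.
\item[(ii)] For every $b\ge1$ there is an integer $m(b)$ such that, for all proper weights and all $n$,
\[
\Pro(N_b>n)\le4\cdot2^{-n/m(b)} .
\]
\item[(iii)] $\Pro(N_b<\infty)=1$ for every $b\ge1$ and all proper weights.
\end{enumerate}
If they hold and $\rho_m=O(m^{-1/2})$, then we can take $m(b)=O(b^2)$.
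\end{theorem}

\begin{IEEEproof}
Assume (i). The expectation in the definition of $\delta$ is a positive continuous function on a compact set, so $\delta>0$. The random functions $\theta\mapsto\sigma_ig_\theta(X_i)$ are i.i.d., bounded and centered elements of the separable Banach space of continuous functions on $\Theta$. By the law of large numbers in this space, $\rho_m\to0$. Let $m=m(b)$ be the smallest integer with $4(b+8)\rho_m\le\delta^2/2$.

For proper weights, $L_n$ is always defined. Given $\cF_n$, the functionals $F\mapsto W_l[F_nF]$ are weights, and the subsequent observations are i.i.d. Hence, for $n\ge1$, \eqref{antiB} yields
\[
\Pro(N_b>n+m\mid\cF_n)\le\mathbf 1_{\{N_b>n\}}\,\Pro(|L_{n+B}|\le b\mid\cF_n)\le\tfrac12\mathbf 1_{\{N_b>n\}} .
\]
It follows that $\Pro(N_b>jm)\le2^{1-j}$, which proves (ii) and the last assertion. Clearly, (ii) implies (iii). Finally, if a pair violates \eqref{stein}, then unit masses at this pair give $L_n=0$ almost surely for all $n$, so (iii) fails.
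\end{IEEEproof}

\begin{remark}
Apart from ensuring that $L_n$ is defined, compactness was used only to obtain $\delta>0$ and $\rho_m\to0$. The latter holds whenever $\{g_\theta\}$ is a Glivenko--Cantelli class.
\end{remark}

\subsection{Non-compact Hypotheses}

Non-compact hypotheses may approach each other at infinity, so we need the likelihood to be drawn towards a compact set. We express this by a condition modeled on Wald's consistency proof \cite{Wald49}.

\begin{definition}
The test is \emph{localized} on a compact set $C\subset\Theta$ if there are an integer $k\ge1$, a constant $A$ and an integrable statistic $\xi=\xi(X_1,\dots,X_k)$ with $\Exp\xi>0$ such that
\begin{equation}\label{loc}
W[F_{kn};\Theta\setminus C]\le e^{A-\Xi_n}\,W[F_{kn};C]<\infty\qquad\text{whenever }\Xi_n\ge A .
\end{equation}
Here $\Xi_n$ is the sum of the values of $\xi$ on the first $n$ consecutive blocks of $k$ observations.
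\end{definition}

\begin{theorem}\label{th:loc}
Suppose that the test is localized on $C$ and that Stein's condition holds on $C$. Then there are integers $m(b)$, $b\ge1$, for which the following hold with constants $K$ independent of $b$ and $n$.
\begin{enumerate}
\item[(i)] If $\Exp(\xi^-)^r<\infty$ for some $r\ge1$, then $\Exp N_b^r\le K\,m(b)^r$. In particular, $\Exp N_b<\infty$.
\item[(ii)] If $\Exp e^{t\xi^-}<\infty$ for some $t>0$, then $\Pro(N_b>n)\le Ke^{-n/(Km(b))}$.
\end{enumerate}
We can take $m(b)=O(b^2)$ if the averages $\rho_m$, computed for the block likelihoods $\{F_k(\theta):\theta\in C\}$, are $O(m^{-1/2})$.
\end{theorem}

\begin{IEEEproof}
Allowing the test to stop only at the end of a block can only increase $N_b$. Stein's condition passes to blocks, because a sum of i.i.d.\ variables vanishes almost surely only if each term does. We may therefore treat blocks as observations and assume that $k=1$.

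Fix $\gamma\in(0,\Exp\xi)$, and let $0=\lambda_0<\lambda_1<\cdots$ be the ascending ladder epochs of the random walk $\Xi_n-\gamma n$. Choose $z$ such that $\Pro(\inf_{n\ge0}\Xi_n<-z)\le1/4$. Let $\delta$ and $\rho_m$ be given by \eqref{deltarho} with $C$ in place of $\Theta$. As before, $\delta>0$ and $\rho_m\to0$. Let $m=m(b)$ be the smallest positive integer with
\begin{equation}\label{choice}
\gamma m\ge z+A+b+2\qquad\text{and}\qquad4(b+9)\rho_m\le\delta^2/4 .
\end{equation}
If one of the weights vanishes on $C$, we omit the second requirement. The stopping times $\nu_j=\lambda_{jm}$ satisfy $\nu_{j+1}\ge\nu_j+m$, and $\Xi_{\nu_j}\ge\gamma m$ for $j\ge1$.

Fix $j\ge1$ and put $n=\nu_j+B$, with $B$ as in Theorem~\ref{th:anti}. Suppose that
\begin{equation}\label{event}
N_b>\nu_{j+1}\qquad\text{and}\qquad\Xi_n-\Xi_{\nu_j}\ge-z .
\end{equation}
Then $\Xi_n\ge A+b+2$, so $L_n$ is defined by \eqref{loc}. Since $n\le\nu_{j+1}$, we have $|L_n|<b$, and hence $W[F_n]\le2e^bW_l[F_n]$ for $l=0,1$. By \eqref{loc},
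\[
W_l[F_n;\Theta\setminus C]\le e^{-b-2}\,W[F_n]\le\tfrac12W_l[F_n].
\]
Weights of either form are monotone and subadditive, so $\frac12W_l[F_n]\le W_l[F_n;C]\le W_l[F_n]$. This is impossible if one of the weights vanishes on $C$. Otherwise it implies that
\[
\left|\log\frac{W_1[F_n;C]}{W_0[F_n;C]}\right|\le b+1 .
\]
We apply \eqref{antiB} on $C$, conditionally on $\cF_{\nu_j}$, with the weights $F\mapsto W_l[F_{\nu_j}F;C]$. By \eqref{choice}, the event \eqref{event} has conditional probability at most $1/4$. The second inequality in \eqref{event} fails with conditional probability at most $1/4$. Therefore $\Pro(N_b>\nu_{j+1}\mid\cF_{\nu_j})\le1/2$, and
\begin{equation}\label{geom}
\Pro(N_b>\nu_j)\le2^{1-j},\qquad j\ge0 .
\end{equation}

For a random walk with positive drift, the first ladder epoch has a finite moment of order $r\ge1$ if the negative part of the increment has one, and likewise for an exponential moment \cite[Sec.~3.3]{Gut09}. We have
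\[
N_b\le\sum_{j\ge0}(\nu_{j+1}-\nu_j)\mathbf 1_{\{N_b>\nu_j\}},
\]
where $\nu_{j+1}-\nu_j$ is a sum of $m$ copies of $\lambda_1$ and is independent of $\cF_{\nu_j}$. By Minkowski's inequality and \eqref{geom},
\[
\|N_b\|_r\le m\,\|\lambda_1\|_r\sum_{j\ge0}2^{(1-j)/r},
\]
which proves (i). For (ii), choose $s>0$ with $\Exp e^{s\lambda_1}\le e$. Then
\[
\Pro(N_b>n)\le2^{1-j}+\Pro(\nu_j>n)\le2^{1-j}+e^{jm-sn},
\]
and it suffices to take $j=\lfloor sn/(2m)\rfloor$. The last assertion follows from \eqref{choice}.
\end{IEEEproof}

\begin{remark}\label{rem:start}
The proof works for any $m$ satisfying \eqref{choice} and uses $L_n$ only for $n\ge m$. The conclusions thus remain valid if stopping is forbidden during a fixed number of initial steps.
\end{remark}

\section{Exponential Families and Invariant Tests}\label{sec:exp}

\subsection{Exponential Families}

Let $f_\theta(x)=\exp\{\theta\cdot T(x)-\psi(\theta)\}$ be a minimal exponential family with respect to a probability measure $Q$, with an open natural parameter space $\Omega\subset\bR^d$. Let $\Theta_0$ and $\Theta_1$ be relatively closed subsets of $\Omega$, regarded as disjoint copies if they overlap. We assume that the weights have full support, which can always be arranged by shrinking $\Theta_l$. They may be improper, provided that
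\begin{equation}\label{proper}
W\big[e^{\theta\cdot t_0-n_0\psi(\theta)}\big]<\infty\qquad\text{for some }t_0\in\bR^d,\ n_0\ge0 .
\end{equation}
This holds as soon as $L_n$ is defined for one sample.

Suppose that $\mu=\Exp T(X)$ exists and lies in the interior of the convex hull of the support of $T$ under $Q$. The \emph{best-fitting set} $\Theta^*$ consists of the maximizers over $\Theta$ of
\[
h(\theta)=\Exp\log f_\theta(X)=\theta\cdot\mu-\psi(\theta).
\]
A tie occurs when $\Theta^*$ meets both hypotheses. In the absence of a tie, Stein's condition on $\Theta^*$ is vacuous.

\begin{theorem}\label{th:exp}
Under the above assumptions, suppose that Stein's condition holds on $\Theta^*$. Then the following hold for all $b\ge1$, with constants $K$ independent of $b$ and $n$.
\begin{enumerate}
\item[(i)] If $\Exp|T(X)|^r<\infty$ for some $r\ge1$, then $\Exp N_b^r\le Kb^{2r}$.
\item[(ii)] If $\Exp e^{t|T(X)|}<\infty$ for some $t>0$, then $\Pro(N_b>n)\le Ke^{-n/(Kb^2)}$.
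\end{enumerate}
\end{theorem}

\begin{IEEEproof}
Since $\mu$ is an interior point, there is $\kappa>0$ such that $Q(v\cdot(T-\mu)\ge\kappa)\ge\kappa$ for all unit vectors $v$. Hence
\begin{equation}\label{coercive}
h(\theta)\le-\kappa|\theta|-\log\kappa .
\end{equation}
The function $\psi$ is lower semicontinuous on $\bR^d$ and infinite outside $\Omega$. It follows that the upper level sets of $h$ in $\Theta$ are compact and that $h$ attains its maximum $h^*$. The pairs violating \eqref{stein} form a closed set, so for some $\eta>0$ Stein's condition holds on
\[
C=\{\theta\in\Theta:h(\theta)\ge h^*-2\eta\}.
\]
Let $V=\{\theta\in\Theta:h(\theta)>h^*-\eta\}$. By \eqref{coercive} and the boundedness of $V$, there is a constant $M$ such that
\begin{equation}\label{gap}
h(\theta')-h(\theta)\ge\eta\quad\text{and}\quad|\theta-\theta'|\le M\,[h(\theta')-h(\theta)]\qquad\text{for all }\theta\in\Theta\setminus C,\ \theta'\in V .
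\end{equation}

Put $U_n=\sum_{i\le n}(T(X_i)-\mu)$ and $v_n=U_n+n_0\mu-t_0$. Let $\Phi(\theta)$ denote the function in the brackets in \eqref{proper}. Then
\[
F_n(\theta)=\Phi(\theta)E_n(\theta),\qquad E_n(\theta)=\exp\{(n-n_0)h(\theta)+\theta\cdot v_n\}.
\]
If $y_n=n-n_0-M|v_n|$ is nonnegative, then \eqref{gap} gives $E_n(\theta)\le e^{-\eta y_n}E_n(\theta')$ for all $\theta\in\Theta\setminus C$ and $\theta'\in V$. Consequently,
\[
W[F_n;\Theta\setminus C]\le e^{-\eta y_n}\,\frac{W[\Phi]}{W[\Phi;V]}\,W[F_n;C].
\]
The right-hand side is finite, because $0<W[\Phi;V]\le W[\Phi]<\infty$ and $E_n$ is bounded on $C$.

By the law of large numbers in $L^1$, there is $k$ with $M\,\Exp|U_k|<k$. Let $\xi=\eta(k-M|U_k|)$. Then $\Exp\xi>0$, and the triangle inequality gives
\[
\eta\,y_{kn}\ge\Xi_n-\eta\,(n_0+M|n_0\mu-t_0|).
\]
Thus \eqref{loc} holds for a sufficiently large $A$. Since $\xi^-\le\eta M|U_k|$, the moment assumptions on $T(X)$ pass to $\xi^-$.

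Finally, the functions $\log F_k(\theta)$ lie in a vector space of dimension at most $d+1$. Their images under the monotone function $\varphi$ form a uniformly bounded VC-subgraph class, so $\rho_m=O(m^{-1/2})$ \cite[Secs.~2.6 and 2.14]{VW96}. Both assertions now follow from Theorem~\ref{th:loc}.
\end{IEEEproof}

\subsection{Invariant Tests in the Normal Model}

Let $G$ be a closed subgroup of the affine group of $\bR^p$, and let $\Theta_0$ and $\Theta_1$ be two distinct $G$-orbits of nonsingular normal distributions. The \emph{invariant SPRT} is based on the likelihood ratio of a maximal invariant. For $n\ge p+1$, this ratio is the one in \eqref{test}, where $\pi_l$ is the image of the right Haar measure of $G$ under $g\mapsto g\theta_l$, for a suitable normalization and a point $\theta_l\in\Theta_l$ \cite{And82}. As is customary, we use this version of the ratio whatever the distribution of the data.

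\begin{corollary}\label{cor:inv}
Let $X$ have a finite nonsingular covariance matrix. Suppose that $X$ is not concentrated on a quadric $\{f_{\theta_0}=f_{\theta_1}\}$ with $\theta_l\in\Theta^*\cap\Theta_l$; this holds, for example, if $X$ has a density. Then the invariant SPRT has a finite expected sample size. Moreover, for $b\ge1$ and $r\ge1$,
\begin{align*}
\Exp|X|^{2r}<\infty\quad&\Longrightarrow\quad\Exp N_b^r\le Kb^{2r},\\
\Exp e^{t|X|^2}<\infty\text{ for some }t>0\quad&\Longrightarrow\quad\Pro(N_b>n)\le Ke^{-n/(Kb^2)} .
\end{align*}
In particular, the last bound holds under every nonsingular normal distribution.
\end{corollary}

\begin{IEEEproof}
The normal family is an exponential family with $T(x)=(x,xx^\top)$, and $\mu$ is an interior point exactly when the covariance matrix is nonsingular. The affine group acts transitively on the family with compact stabilizers, so the orbits of its closed subgroup $G$ are closed. Haar measure has full support, and \eqref{proper} is verified in the Appendix. It remains to apply Theorem~\ref{th:exp}, using Remark~\ref{rem:start} for the first $p$ steps.
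\end{IEEEproof}

\subsection{Sharpness}

The scale $b^2$ cannot be improved. For $\cN(-\frac12,1)$ against $\cN(\frac12,1)$ and standard normal data, Wald's second identity gives $\Exp N_b=\Exp L_{N_b}^2\ge b^2$.

We next consider the moment conditions. Fix an integer $q\ge1$, and consider the invariant SPRT for $\cN((-1,0),I)$ against $\cN((1,0),I)$ under the group
\[
(u,y)\mapsto(t^{2q}u,\,ty),\qquad t>0 .
\]
Let the data be $X=(U,Y)$, where $U$ is standard normal and $Y$ is independent of $U$ and has a density.

\begin{theorem}\label{th:sharp}
For this test and every $b>0$, the following hold.
\begin{enumerate}
\item[(i)] If $\Pro(|Y|>y)=y^{-\alpha}$ for $y\ge1$, where $0<\alpha<2$ and $q>\alpha/(2-\alpha)$, then $\Pro(N_b=\infty)>0$.
\item[(ii)] If $\Exp N_b^r<\infty$, then $\Exp|Y|^{4qr/(2q+1)}<\infty$.
\item[(iii)] If $N_b$ is exponentially bounded, then $\Exp e^{tY^2}<\infty$ for some $t>0$.
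\end{enumerate}
\end{theorem}

Since $q$ is arbitrary, the exponent $2r$ in Corollary~\ref{cor:inv} cannot be replaced by any smaller one. No moment of order below 2 guarantees even termination, and the sub-Gaussian condition cannot be weakened.

\begin{IEEEproof}
Let $S_n=\sum_{i\le n}U_i$, $A_n=\sum_{i\le n}U_i^2$ and $\Gamma_n=\sum_{i\le n}Y_i^2$. Substituting $v=1/t$ in the Haar integral, we obtain $L_n=\log J(S_n)-\log J(-S_n)$, where
\[
J(s)=\int_0^\infty v^{(2q+1)n-1}\exp\big\{sv^{2q}-A_nv^{4q}/2-\Gamma_nv^2/2\big\}\,dv .
\]
Let $\langle\cdot\rangle$ denote the average with respect to the normalized integrand, so that $(\log J)'(s)=\langle v^{2q}\rangle$. Integration by parts gives
\[
\Gamma_n\langle v^{j+2}\rangle=\big((2q+1)n+j\big)\langle v^j\rangle+2q\,\big\langle(sv^{2q}-A_nv^{4q})\,v^j\big\rangle .
\]
For $|s|\le|S_n|\le\sqrt{nA_n}$ we have $sv^{2q}-A_nv^{4q}\le n/4$. Hence $\Gamma_n\langle v^{j+2}\rangle\le6qn\langle v^j\rangle$ for $0\le j\le2q-2$. Iterating this inequality and integrating over $s$, we find that
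\begin{equation}\label{Lbound}
|L_n|\le2|S_n|\,(6qn/\Gamma_n)^q .
\end{equation}

To prove (i), choose $\beta$ with $1+1/q<\beta<2/\alpha$, and let $\Gamma_n'=\Gamma_n-Y_1^2$. The probabilities $\Pro(\Gamma_n'\le n^\beta)\le(1-n^{-\alpha\beta/2})^{n-1}$ are summable. Thus, almost surely, $\Gamma'_n>n^\beta$ and $|S_n|\le n$ for all large $n$, and so $|S_n|(n/\Gamma'_n)^q\to0$. It follows that
\[
\sup_{n\ge1}\,2|S_n|\left(\frac{6qn}{x+\Gamma_n'}\right)^q\longrightarrow0\qquad\text{almost surely as }x\to\infty .
\]
Choose $x$ such that this supremum is less than $b$ with positive probability. This event is independent of $\{Y_1^2>x\}$, which also has positive probability. By \eqref{Lbound}, $N_b=\infty$ on their intersection.

For the other assertions, note that \eqref{Lbound} and $\Gamma_i\ge Y_1^2$ imply, for every $x>0$,
\begin{equation}\label{taillower}
\Pro(N_b>n)\ge\Pro\Big(\max_{i\le n}|S_i|\le x\Big)\;\Pro\big(Y^2>6qn\,(2x/b)^{1/q}\big).
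\end{equation}
For $x=2\sqrt n$, the first factor is at least $3/4$ by Kolmogorov's inequality. The second equals $\Pro(|Y|^{4q/(2q+1)}>cn)$ for a constant $c$, which proves (ii). For fixed $x$, the first factor is at least the probability that a Brownian motion stays in $(-x,x)$ up to time $n$, which is at least $e^{-\pi^2n/(8x^2)}$. If $\Pro(N_b>n)\le Ke^{-n/K}$, choose $x$ with $\pi^2/(8x^2)<1/K$. Then \eqref{taillower} shows that $Y^2$ has an exponential tail, which proves (iii).
\end{IEEEproof}

\section{Examples}\label{sec:ex}

\subsection{Testing a Normal Variance}

Consider testing $\sigma=\sigma_0$ against $\sigma=\sigma_1$ when the mean is unknown. Every best-fitting density has mean $\zeta=\Exp X$, and the two densities with this mean agree only at $\zeta\pm a$, where
\[
a^2=\frac{2\sigma_0^2\sigma_1^2\log(\sigma_1/\sigma_0)}{\sigma_1^2-\sigma_0^2}.
\]
The quadric condition of Corollary~\ref{cor:inv} therefore excludes only the laws with $\Pro(X=\zeta\pm a)=1/2$. These are exactly the laws for which Wijsman \cite{W71} showed that exponential boundedness fails. Thus the quadric condition cannot be dropped.

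\subsection{Nonparametric and Singular Models}

Let $\Theta_0$ and $\Theta_1$ be disjoint sets of positive continuous densities on $[0,1]^p$ that are compact in the uniform norm. For instance, among the bivariate densities whose logarithms lie in a closed H\"older ball, $\Theta_0$ may consist of the product densities and $\Theta_1$ of those with mutual information at least $\eta>0$. Distinct continuous functions differ on an open set. By Theorem~\ref{th:compact}, the sample size is exponentially bounded under every distribution with full support, uniformly over the priors. The theorem applies equally to finite mixtures with compact parameter sets, since it requires neither identifiability nor a nonsingular information matrix.

\subsection{Overconfidence of Bayesian Model Selection}

When two models are equally wrong, their posterior probabilities tend to be close to 0 or 1. This was established for regular parametric models by Yang and Zhu \cite{YZ18} and by Huggins and Miller \cite{HM23}, who also found the limit distribution. Inequality \eqref{antim} gives a finite-sample version. If $\Pi_n$ is the posterior probability of $\Theta_1$, then, for every prior and $0<\eta<1/2$,
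\[
\tilde\delta^2\,\Pro(\eta\le\Pi_n\le1-\eta)\le4\big(\log(1/\eta)+8\big)\tilde\rho_n .
\]
Suppose that $\Theta$ is compact and that no ratio $f_{\theta_1}(X)/f_{\theta_0}(X)$ is almost surely constant. Then $\tilde\delta>0$ and $\tilde\rho_n\to0$, as in the proof of Theorem~\ref{th:compact}. Hence the posterior becomes extreme uniformly over the priors, however many best-fitting parameters there are.

\section{Conclusion and Remarks}\label{sec:concl}

For compact hypotheses, a distribution makes every likelihood ratio test of the form \eqref{test} with proper weights exponentially bounded exactly when it does so for every pairwise SPRT. For exponential families, it is enough to check the best-fitting pairs, and the sample size inherits the integrability of the sufficient statistic. This settles the case of a tie for all invariant tests in the normal model, under moment conditions that are sharp for this class of tests.

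Two matters lie outside our results. First, for a fixed pair of weights, we do not decide whether a given distribution that violates Stein's condition actually destroys exponential boundedness. Second, particular non-compact tests, such as the $F$-test, need no moment conditions at all \cite{W77}. Such results do not follow from ours, and Theorem~\ref{th:sharp} shows that they cannot be extended to all invariant tests.

\appendix

\begin{IEEEproof}[Completion of the proof of Lemma~\ref{lem:LO}]
We may assume that $L(\eps)$ is defined for at least one $\eps$. We first replace each weight by a finitely supported weight of the same form, in such a way that each finite value of $\log W_l[e^{\eps\cdot a}]$ changes by at most $1/4$.

For a supremum, it suffices to keep one nearly maximizing point for each $\eps$. For an integral, partition $\Theta_l$ into countably many Borel cells on which every $a_i$ varies by at most $1/(8m)$. Each cell has finite mass, because one of the integrals is finite. Moving the mass of each cell to one of its points changes each logarithm by at most $1/8$. Retaining a sufficiently large finite number of cells changes it by at most another $1/8$.

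The resulting statistic $L'$ satisfies $|L'(\eps)-L(\eps)|\le1/2$ whenever $L(\eps)$ is defined. Restricting $\Theta$ to the finite support does not decrease $D$ and does not increase $R$.

Next, we replace sums by maxima using the Gumbel representation. If the variables $\zeta_\theta$ are independent with distribution function $\exp(-e^{-x})$, then, for any finitely many numbers $x_\theta$, the variable
\[
\max_\theta(x_\theta+\zeta_\theta)-\log\sum_\theta e^{x_\theta}
\]
has this same distribution. Take the $\zeta_\theta$ independent of $\eps$, and let $L''$ be obtained from $L'$ by replacing each logarithm of a sum by the corresponding maximum. For fixed $\eps$, the difference $L''(\eps)-L'(\eps)$ is zero, a Gumbel variable up to sign, or a difference of two independent Gumbel variables. It lies in $[-3/2,3/2]$ with probability at least $\tanh(3/4)>1/2$. Given the $\zeta_\theta$, inequality \eqref{finite} applies to $L''$. Therefore,
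\[
D\,\Pro(|L|\le b)\le2D\,\Pro(|L''|\le b+2)\le2(2b+12)R ,
\]
as claimed.
\end{IEEEproof}

\begin{IEEEproof}[Verification of \eqref{proper} for Haar weights]
The affine group acts simply transitively on the affinely independent $(p+1)$-tuples of points. Let $\mathcal K$ be a compact set of such tuples with positive Lebesgue measure. Then $H=\{g\in G:g\mathcal K\cap\mathcal K\ne\varnothing\}$ is compact. Let $\chi$ be the right Haar measure of $G$. If $g_0x\in\mathcal K$ for some $g_0\in G$, then $\{g:gx\in\mathcal K\}\subset Hg_0$. Hence $\chi\{g:gx\in\mathcal K\}\le\chi(H)$ for every tuple $x$. If $\mathbf X$ is a sample of size $p+1$ from $f_{\theta_l}$, Fubini's theorem gives
\[
\int_{\mathcal K}\int_G\prod_{i=1}^{p+1}f_{g\theta_l}(x_i)\,\chi(dg)\,dx=\Exp\,\chi\{g:g\mathbf X\in\mathcal K\}\le\chi(H)<\infty,
\]
where the densities are taken with respect to Lebesgue measure. Thus both Haar integrals are finite for almost every $x\in\mathcal K$. For such an $x$, \eqref{proper} holds with $n_0=p+1$ and $t_0=\sum_iT(x_i)$.
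\end{IEEEproof}

\end{document}
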